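# A short proof of topological stability for boundary actions on Euclidean buildings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen and Weisman proved that a group acting properly and cocompactly on a locally compact Euclidean building acts topologically stably on each flag boundary. We give a two-page proof. It uses only textbook CAT(0) geometry and one axiom of Euclidean buildings: two rays of the same type can meet at only finitely many angles.

## 1. Introduction

Let $M$ be a compact metrizable space. Give $\operatorname{Homeo}(M)$ the uniform topology, and give $\operatorname{Hom}(\Gamma,\operatorname{Homeo}(M))$ the topology of convergence on each group element. An action $\rho_0$ is *topologically stable* if every action $\rho$ in some neighbourhood of $\rho_0$ is *semi-conjugate* to $\rho_0$. This means that there is a continuous surjection $\phi:M\to M$ with $\phi\circ\rho(g)=\rho_0(g)\circ\phi$ for all $g\in\Gamma$.

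**Theorem A** (Nguyen–Weisman [NW, Theorem 1.1]). *Let $\Gamma$ act properly and cocompactly by isometries on a locally compact Euclidean building $X$, and let $\tau_{\rm mod}$ be a face of the model spherical chamber. Then the induced action of $\Gamma$ on the space of $\tau_{\rm mod}$-flags is topologically stable.*

### Previous work

The only earlier proof of Theorem A that I know is the one in [NW]. It has four parts:

1. a stability criterion in terms of two finite automata;
2. a quantitative expansion estimate on the flag space;
3. a construction of automata that code uniformly regular quasi-geodesics;
4. an interpolation theorem for such quasi-geodesics.

The last two parts rely on the higher-rank Morse lemma of Kapovich, Leeb and Porti [KLP]. Nguyen and Weisman also show that semi-conjugacy cannot be improved to conjugacy.

The analogous theorem for hyperbolic groups is due to Mann, Manning and Weisman [MMW], and Doucha [D] gave another approach through shadowing. For uniform lattices in real semisimple groups it is due to Connell, Islam, Nguyen and Spatzier [CINS]. Kim [K] recently recovered both results by proving stability for all actions that are meandering-hyperbolic in the sense of [KKL]. To apply his criterion to buildings, one would still have to establish expansion and meandering, which is the role of parts 2–4 above.

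### What is new

We prove Theorem A without any of these four parts, and without quasi-geodesics or a Morse lemma. No earlier stability theorem is used. The same proof gives a more general statement.

**Theorem B.** *Let $\Gamma$ act properly and cocompactly by isometries on a proper CAT(0) space $X$. Let $M$ be a closed $\Gamma$-invariant subset of the visual boundary $\partial X$. Suppose there is $\alpha\in(0,\pi]$ such that, for all $x\in X$ and $\xi,\eta\in M$,*

$$\angle_x(\xi,\eta)<\alpha\quad\Longrightarrow\quad\angle_x(\xi,\eta)=0. \tag{Gap}$$

*Then the action $\rho_0$ of $\Gamma$ on $M$ is topologically stable. Moreover, the semi-conjugacy can be chosen to tend uniformly to the identity as $\rho\to\rho_0$.*

The idea is to record a boundary point $\xi$ by the map $X\to X$ that takes one step towards $\xi$. Nearby points of $M$ give exactly the same map on a given compact set. An orbit of a perturbed action therefore gives locally defined maps that agree on overlaps. The glued map is again the step towards a boundary point, and this point is the value of the semi-conjugacy.

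Several ideas here have precedents. Constructing a semi-conjugacy by shadowing the perturbed orbits is Walters' method [W], extended to group actions by Chung and Lee [CL]. The definition in [CL] does not require surjectivity, which we prove separately. Describing boundary points by locally checkable fields of directions goes back to Gromov and to Coornaert and Papadopoulos [CP], for hyperbolic groups. In that setting Doucha [D] glues pieces of rays along a pseudo-orbit into quasi-geodesics. Under (Gap) the gluing is exact, so no hyperbolicity is needed.

## 2. Theorem B implies Theorem A

As in [NW], Euclidean buildings are understood in the sense of Kleiner and Leeb [KL, §4.1]. A locally compact Euclidean building is a proper CAT(0) space. Let $W$ be its finite Weyl group, acting on the model sphere. Every nondegenerate oriented segment has a *type*, which is a $W$-orbit in the model sphere. The type of $\xi\in\partial X$ is the common type of all initial segments of rays to $\xi$.

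The flag space is the compact space of simplices of type $\tau_{\rm mod}$ in $\partial X$, topologized by convergence of the sectors over them from a base point. Send each such simplex to its barycentre. This map is injective and equivariant. It is continuous, because when sectors converge so do their central rays. It therefore identifies the flag space with a closed invariant set $M\subset\partial X$. All points of $M$ have type $Wb$, where $b$ is the barycentre of $\tau_{\rm mod}$.

The *angle rigidity* axiom [KL, §4.1, EB2] says that the angle between two segments with a common initial point is the distance in the model sphere between some representatives of their types. Thus, for $x\in X$ and $\xi,\eta\in M$,

$$\angle_x(\xi,\eta)\in\{\angle(b,wb):w\in W\}.$$

(This is also immediate from the simplicial definition of a building. Short initial segments of the two rays each lie in a closed chamber, and two chambers lie in a common apartment.)

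The set on the right is finite, so (Gap) holds. Hence Theorem B implies Theorem A. Buildings play no further role.

## 3. Step maps

Let $X$ be a proper CAT(0) space. Write $[x,\xi)$ for the unique unit-speed ray from $x\in X$ to $\xi\in\partial X$, and $\angle_x$ for the Alexandrov angle at $x$. We use four standard facts from [BH].

- **(F1)** The distance between two asymptotic rays at time $t$ is a bounded convex function of $t$, and hence is non-increasing [II.2.2].
- **(F2)** Local geodesics are geodesics [II.1.4].
- **(F3)** Angles satisfy the triangle inequality and are at most the corresponding Euclidean comparison angles [I.1.14, II.1.7].
- **(F4)** The space $\partial X$ is compact and metrizable. For any base point $x$, we have $\eta_n\to\xi$ if and only if the rays $[x,\eta_n)$ converge pointwise to $[x,\xi)$ [Chapter II.8].

For $\xi\in\partial X$, define the *step map* $f_\xi:X\to X$ by letting $f_\xi(x)$ be the point of $[x,\xi)$ at distance $1$ from $x$. It is $1$-Lipschitz by (F1). It determines $\xi$, since the iterates $f_\xi^n(x)$ run along $[x,\xi)$. For every isometry $g$ we have $f_{g\xi}=g f_\xi g^{-1}$.

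**Lemma 1.** *If $y\in[x,\xi)$ and $\angle_y(\xi,\eta)=0$, then $y\in[x,\eta)$.*

*Proof.* We may assume $y\ne x$. By (F3),

$$\angle_y(x,\eta)\ge\angle_y(x,\xi)-\angle_y(\xi,\eta)=\pi.$$

Angle comparison then gives $d(x,z)=d(x,y)+d(y,z)$ for all $z\in[y,\eta)$. So $[x,y]\cup[y,\eta)$ is a geodesic ray, namely $[x,\eta)$. ∎

**Lemma 2.** *Suppose $M\subset\partial X$ satisfies (Gap). Let $B\subset X$ be compact and let $\xi\in M$. Then $f_\eta=f_\xi$ on $B$ for all $\eta\in M$ sufficiently close to $\xi$.*

*Proof.* As $\eta\to\xi$, the maps $f_\eta$ converge pointwise to $f_\xi$ by (F4). They are $1$-Lipschitz, so the convergence is uniform on the compact set $f_\xi(B)$. Thus, for $\eta\in M$ close to $\xi$,

$$d\big(f_\xi(y),f_\eta(y)\big)<2\sin(\alpha/2)\qquad\text{for all }y\in f_\xi(B).$$

Let $x\in B$ and $y=f_\xi(x)$. Angle comparison gives $\angle_y(\xi,\eta)<\alpha$, so $\angle_y(\xi,\eta)=0$ by (Gap). By Lemma 1, $y\in[x,\eta)$. Hence $f_\eta(x)=y$. ∎

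**Lemma 3.** *Let $Y\subset\partial X$ be closed. Suppose that on each closed unit ball, a map $f:X\to X$ agrees with $f_\eta$ for some $\eta\in Y$ depending on the ball. Then $f=f_\xi$ for some $\xi\in Y$.*

*Proof.* Given $x\in X$, choose $\eta$ with $f=f_\eta$ on the closed unit ball about $x$. This ball contains $f(x)$. So $x,f(x),f^2(x)$ are the points of $[x,\eta)$ at times $0,1,2$. The same reasoning applies at every iterate of $x$, so the broken path through $x,f(x),f^2(x),\dots$ is a local geodesic. By (F2) it is a ray $[x,\xi_x)$.

If $d(x,y)\le1$, then $f$ agrees with a single step map at $x$ and $y$, so $d(f(x),f(y))\le1$. By induction $d(f^n(x),f^n(y))\le1$ for all $n$, and hence $\xi_x=\xi_y$. Since $X$ is geodesic, $\xi=\xi_x$ is independent of $x$. Thus $f=f_\xi$.

To see that $\xi\in Y$, fix $x$ and put $y_n=f^n(x)$. Choose $\eta_n\in Y$ with $f_{\eta_n}(y_n)=f_\xi(y_n)$. Then $\angle_{y_n}(\xi,\eta_n)=0$, so $y_n\in[x,\eta_n)$ by Lemma 1. The rays $[x,\eta_n)$ and $[x,\xi)$ therefore agree up to time $n$. Hence $\eta_n\to\xi$, and $\xi\in Y$ because $Y$ is closed. ∎

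## 4. Proof of Theorem B

Write $g\xi$ for $\rho_0(g)\xi$.

**The neighbourhood.** Let $B$ be the closed $1$-neighbourhood of a compact set whose $\Gamma$-translates cover $X$. Then $B$ is compact, and every closed unit ball lies in a translate of $B$. Since the action is proper, the set

$$S=\{s\in\Gamma: sB\cap B\neq\emptyset\}$$

is finite. For $\xi,\eta\in M$, write $\xi\sim\eta$ if $f_\xi=f_\eta$ on $B$. Then

$$g\xi\sim g\eta\quad\Longleftrightarrow\quad f_\xi=f_\eta\ \text{ on } g^{-1}B. \tag{1}$$

By Lemma 2 the equivalence classes of $\sim$ are open. As $M$ is compact, they form a finite partition into clopen sets, and distinct classes are a positive distance apart. Therefore

$$U=\{\rho:\ \rho(s)p\sim sp\ \text{ for all } s\in S,\ p\in M\}$$

is a neighbourhood of $\rho_0$ in $\operatorname{Hom}(\Gamma,\operatorname{Homeo}(M))$.

**The map.** Let $\rho\in U$ and $p\in M$. We claim that there is exactly one $\xi\in M$ such that

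$$g\xi\sim\rho(g)p\qquad\text{for all }g\in\Gamma. \tag{2}$$

Put $p_g=g^{-1}\rho(g)p$. By (1), condition (2) says that $f_\xi=f_{p_g}$ on $g^{-1}B$ for every $g$. These sets cover $X$, so there is at most one such $\xi$.

For existence, suppose $g^{-1}B$ meets $h^{-1}B$. Then $s=hg^{-1}$ lies in $S$, so

$$hp_h=\rho(s)\rho(g)p\ \sim\ s\rho(g)p=hp_g.$$

By (1), $f_{p_h}=f_{p_g}$ on $h^{-1}B$. Hence the restrictions $f_{p_g}|_{g^{-1}B}$ agree on overlaps and glue to a map $f:X\to X$. Every closed unit ball lies in some $g^{-1}B$, so Lemma 3 with $Y=M$ gives $f=f_\xi$ for some $\xi\in M$. This proves the claim.

Define $\phi(p)=\phi_\rho(p)$ to be this point $\xi$.

**Equivariance.** For all $g,h\in\Gamma$, condition (2) gives

$$g\big(h\phi(p)\big)\sim\rho(gh)p=\rho(g)\big(\rho(h)p\big).$$

By uniqueness, $h\phi(p)=\phi(\rho(h)p)$.

**Continuity.** The relation $\sim$ is closed in $M\times M$. So the set of triples $(\rho,p,\xi)$ satisfying (2) is closed in $U\times M\times M$. This set is the graph of $(\rho,p)\mapsto\phi_\rho(p)$, and a map into a compact space with closed graph is continuous. In particular each $\phi_\rho$ is continuous. Since $\phi_{\rho_0}=\mathrm{id}$ and $M$ is compact, it also follows that $\phi_\rho\to\mathrm{id}$ uniformly as $\rho\to\rho_0$.

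**Surjectivity.** The image $Y=\phi(M)$ is closed and $\rho_0$-invariant. Taking $g=1$ in (2) shows that $\phi(p)\sim p$ for all $p$.

Let $\xi\in M$. For each $g\in\Gamma$, the point $\eta=g^{-1}\phi(g\xi)$ lies in $Y$ and satisfies $g\eta\sim g\xi$. By (1), $f_\xi=f_\eta$ on $g^{-1}B$. Thus Lemma 3 applies to the map $f_\xi$ and the set $Y$. Since a step map determines its boundary point, $\xi\in Y$.

This proves Theorem B, and with it Theorem A. ∎

## 5. Two remarks

**Finite type.** The proof also shows that $\rho_0$ is conjugate to a subshift of finite type. Let $A$ be the finite set $M/{\sim}$, and let $\Gamma$ act on $A^\Gamma$ by $(ha)_g=a_{gh}$. The map $\xi\mapsto([g\xi])_{g\in\Gamma}$ is continuous and equivariant, and it is injective by (1).

By Lemma 3, a configuration $([q_g])_{g\in\Gamma}$ lies in the image exactly when the maps $f_{g^{-1}q_g}|_{g^{-1}B}$ agree on overlaps. This says that $f_{sq_g}=f_{q_{sg}}$ on $sB\cap B$ for all $g\in\Gamma$ and $s\in S$. Each such condition depends only on $s$ and the two letters $[q_g]$ and $[q_{sg}]$. So the image is defined by finitely many local rules.

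**Scope.** Condition (Gap) is used only in Lemma 2. It fails for flag manifolds of real semisimple groups, so this argument does not reprove the theorem of [CINS].

## References

[BH] M. Bridson and A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Grundlehren Math. Wiss. 319, Springer, 1999.

[CL] N.-P. Chung and K. Lee, *Topological stability and pseudo-orbit tracing property of group actions*, Proc. Amer. Math. Soc. 146 (2018), 1047–1057.

[CINS] C. Connell, M. Islam, T. Nguyen and R. Spatzier, *Boundary actions of lattices and $C^0$ local semi-rigidity*, arXiv:2303.00543.

[CP] M. Coornaert and A. Papadopoulos, *Symbolic Dynamics and Hyperbolic Groups*, Lecture Notes in Math. 1539, Springer, 1993.

[D] M. Doucha, *Shadowing of actions of hyperbolic groups on their boundaries*, arXiv:2405.04905.

[KKL] M. Kapovich, S. Kim and J. Lee, *Structural stability of meandering-hyperbolic group actions*, arXiv:1904.06921.

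[KLP] M. Kapovich, B. Leeb and J. Porti, *A Morse lemma for quasigeodesics in symmetric spaces and euclidean buildings*, Geom. Topol. 22 (2018), 3827–3923.

[K] S. Kim, *Local $C^0$-semi-rigidity of meandering-hyperbolic actions*, arXiv:2607.22216.

[KL] B. Kleiner and B. Leeb, *Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings*, Publ. Math. IHÉS 86 (1997), 115–197.

[MMW] K. Mann, J. F. Manning and T. Weisman, *Stability of hyperbolic groups acting on their boundaries*, arXiv:2206.14914.

[NW] T. Nguyen and T. Weisman, *Stability for boundary actions of cocompact lattices in Euclidean buildings*, arXiv:2607.14668.

[W] P. Walters, *On the pseudo orbit tracing property and its relationship to stability*, in: The Structure of Attractors in Dynamical Systems, Lecture Notes in Math. 668, Springer, 1978, 231–244.
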